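\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lm}{\Lambda}
\newcommand{\de}{\partial}
\newcommand{\cV}{\mathcal V}
\newcommand{\hV}{\hat{\mathcal V}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bS}{\mathbf S}

\begin{document}
\title{A short proof of the stochastic Taylor-like expansion for It\^o maps of rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Inahama's Taylor-like expansion for rough
differential equations with a small parameter. The result is obtained in its
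original generality: Banach spaces, any roughness $p\ge2$, a base point of
finite $q$-variation, coefficients depending on the parameter, and estimates
at every level. The proof rests on an exact linear equation for the
normalized remainders and on one rescaling.
\end{abstract}

\section{Introduction and the main result}

Let $\cV,\hV,\cW$ be real Banach spaces. For a $\cV$-valued path $X$, a
$\hV$-valued path $\Lm$ and $\ve\in[0,1]$, consider the $\cW$-valued equation
\begin{equation}\label{eq.main}
dY^{(\ve)}_t=\sigma(\ve,Y^{(\ve)}_t)\,\ve\,dX_t+b(\ve,Y^{(\ve)}_t)\,d\Lm_t,
\qquad Y^{(\ve)}_0=0,
\end{equation}
where $\sigma$ and $b$ are smooth and bounded with all their derivatives.
Lyons' theory allows $X$ to be a geometric rough path of any roughness
$p\ge2$, provided that $\Lm$ has finite $q$-variation with $1\le q<2$ and
$1/p+1/q>1$. Formal differentiation in $\ve$ produces paths $Y^0,Y^1,\ldots$,
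called the ordinary terms. The remainder terms are defined by
\begin{equation}\label{eq.Q}
Y^{(\ve)}=Y^0+\ve Y^1+\cdots+\ve^{n-1}Y^{n-1}+Q^{n,(\ve)}.
\end{equation}
The stochastic Taylor-like expansion is a deterministic statement about these
paths. They depend continuously on $(X,\Lm)$, jointly with their mixed
iterated integrals. Moreover, in each such integral $Y^k$ has size
$(1+\xi(X))^k$ and $Q^{n,(\ve)}$ has size $(\ve+\xi(\ve X))^n$, where $\xi$ is
the homogeneous rough path norm.

For stochastic differential equations, expansions of this kind go back to
Azencott \cite{az}. Aida \cite{aida} and Inahama and Kawabi \cite{ik} brought
them into rough path theory for $[p]=2$, with a view to Laplace asymptotics.
The general result is due to Inahama \cite[Theorems 4.4 and 4.5]{ina}. His
proof follows the powers of $\ve$ and $\xi(X)$ through the Picard iteration
and through the almost rough paths that define the integrals, and identifies
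the terms that cancel at each level.

We reprove both theorems in full (Theorems \ref{thm.ord} and \ref{thm.rem}).
The argument consists of three steps.
\begin{enumerate}
\item By Taylor's formula, $R^{n+1}=\ve^{-(n+1)}Q^{n+1,(\ve)}$ solves exactly
a linear equation
\[
dR^{n+1}=\beta_n\la R^{n+1},d\Lm\ra+\rho_n\,d(X,\Lm).
\]
Its coefficients are smooth functions of paths of lower order, and they contain
no negative power of $\ve$. At $\ve=0$ it is the equation for $Y^{n+1}$.
\item Solving it takes one rough integral and one linear Young equation. A
single induction therefore treats ordinary and remainder terms together,
uniformly in $\ve$, for $X$ in a bounded set.
\item The powers of $1+\xi(X)$ are recovered afterwards from the substitution
$(\ve,X)\mapsto(\lambda\ve,X/\lambda)$.
\end{enumerate}
All cancellation takes place in the first step, in an identity for the
coefficients that does not involve $p$. We need no explicit formula for the
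ordinary terms, and no Lipschitz or differentiability property of the It\^o map.

Section 2 fixes notation and proves two standard facts on Young integration.
Section 3 recalls Lyons' two basic theorems, the only substantial results that
we quote, and applies them to linear equations. The three steps above are
carried out in Section 4.

\begin{remark}[Earlier work]
Alternating rough integration with a linear Young equation is already the
scheme of \cite{ina}. In \cite[Section 3]{ina2}, for $2\le p<3$ and in finite
dimensions, Inahama solves for $(Y^{(\ve)},Y^0)$ as one system and studies the
normalized remainders; we borrow both ideas. The mean value form of the
equation for $R^1$ is familiar from moderate deviation problems, see
\cite{ixy}. Dilating the noise is also a common device. What we add is the use
of an exact equation at all orders, together with a rescaling of the whole
problem, which makes weighted rough path estimates unnecessary.

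Bailleul \cite{bai} gave an earlier simplification. He applies the implicit
function theorem in a Banach space of controlled paths, which requires
smoothness of the composition operator on that space; see also Coutin and
Lejay \cite{cl}. His argument is written for $2\le p<3$, with the extension to
larger $p$ indicated, and the driving rough path is held fixed. It gives
smoothness in $\ve$, but continuity of the terms in $X$ and their bounds in
terms of $\xi(X)$ are not stated there. For analogous expansions in regularity
structures, see Friz, Gassiat and Pigato \cite{fgp} and Friz and Klose
\cite{fk}.
\end{remark}

\section{Geometric rough paths and Young integration}

\subsection{Definitions}

Throughout, $p\ge2$, $1\le q<2$ and $1/p+1/q>1$. The letter $\cE$ denotes a
real Banach space. Direct sums carry the sum norm, and tensor products the
projective norm. Constants $C$ may change from line to line and may always
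depend on $p$ and $q$. When a constant is said to depend on a norm or on
$\omega(0,1)$, it depends only on an upper bound for that quantity.

For $r\ge1$, let $C_{0,r}(\cE)$ be the Banach space of continuous paths
$[0,1]\to\cE$ that start at $0$ and have finite $r$-variation $\|\cdot\|_r$.
The variation over $[s,t]$ is written $\|\cdot\|_{r,[s,t]}$. For paths of
finite $q$-variation we use the iterated Young integrals
\[
\cI^j[Z_1,\ldots,Z_j]_{s,t}
=\int_{s<u_1<\cdots<u_j<t}dZ_{1,u_1}\otimes\cdots\otimes dZ_{j,u_j}.
\]
The lift of $Z\in C_{0,q}(\cE)$ is $\bZ=(1,\bZ^1,\ldots,\bZ^{[p]})$, where
$\bZ^j=\cI^j[Z,\ldots,Z]$. It satisfies Chen's identity
$\bZ_{s,u}\otimes\bZ_{u,t}=\bZ_{s,t}$. A superscript denotes a level only on a
boldface letter.

The space $G\Omega_p(\cE)$ of geometric rough paths is the completion of the
set of lifts of paths in $C_{0,1}(\cE)$ for the distance
$\sum_{j=1}^{[p]}\|\bZ^j-\tilde\bZ^j\|_{p/j}$. Piecewise linear approximations
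of $Z\in C_{0,q}(\cE)$ converge in $q'$-variation for $q<q'<2$, so we may
regard $C_{0,q}(\cE)$ as a dense subset of $G\Omega_p(\cE)$. See \cite{lq,lcl}
for these facts. \emph{All our computations are made with paths in $C_{0,q}$};
general rough paths enter by continuous extension. We put
\[
\xi(Z)=\sum_{j=1}^{[p]}\|\bZ^j\|_{p/j}^{1/j},
\qquad\text{so that}\quad \xi(aZ)=|a|\,\xi(Z)\quad(a\in\mathbb R).
\]
A bounded linear map $L$ acts on the $j$th level by $L^{\otimes j}$, which has
norm at most $|L|^j$. Hence it acts continuously on rough paths.

A control is a continuous superadditive function $\omega(s,t)\ge0$,
$0\le s\le t\le1$. For $r\in\{p,q\}$ we write
\[
Z\prec_r\omega\qquad\text{if}\qquad
|\bZ^j_{s,t}|\le\omega(s,t)^{j/r}\quad\text{for all $s\le t$ and $1\le j\le[r]$}.
\]
Thus $H\prec_q\omega$ simply means $|H_t-H_s|\le\omega(s,t)^{1/q}$.

\subsection{Two lemmas on paths of finite $q$-variation}

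For a continuous path $g$, put $N_{s,t}(g)=|g_s|+\|g\|_{p,[s,t]}$. For any
bilinear product of norm at most one,
\begin{equation}\label{eq.young}
N_{s,t}(gh)\le2N_{s,t}(g)N_{s,t}(h),\qquad
\Bigl\|\int_s^{\cdot}g\,dH\Bigr\|_{q,[s,t]}\le C_0N_{s,t}(g)\|H\|_{q,[s,t]}.
\end{equation}
The first inequality is elementary. The second is Young's inequality
\cite[Chapter 1]{lcl}, with $C_0=C_0(p,q)$. The next two lemmas are classical
(cf.\ \cite[Section 3.3]{lq} for the first). We include the proofs in the form
that we need.

\begin{lem}\label{lem.shift}
The map $(Z,H)\mapsto Z+H$ extends to a continuous map from
$G\Omega_p(\cE)\times C_{0,q}(\cE)$ to $G\Omega_p(\cE)$. If $Z\prec_p\omega$ and
$H\prec_q\omega$, then $Z+H\prec_pC\omega$, where $C$ depends only on
$\omega(0,1)$.
\end{lem}

\begin{proof}
Put $S=Z+H$. We have $d_u\bS_{s,u}=\bS_{s,u}\otimes dS_u$ and
$d_u\bZ_{u,t}=-dZ_u\otimes\bZ_{u,t}$. The product rule for
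$u\mapsto\bS_{s,u}\otimes\bZ_{u,t}$ therefore gives
\begin{equation}\label{eq.shift}
\bS^j_{s,t}=\bZ^j_{s,t}
+\sum_{i+k=j-1}\int_s^t\bS^i_{s,u}\otimes dH_u\otimes\bZ^k_{u,t}.
\end{equation}
Suppose that the bound for $\bS$ is known below level $j$. By Chen's identity,
for $s\le u\le v\le t$,
\begin{equation}\label{eq.chen}
\bS^i_{s,v}-\bS^i_{s,u}=\sum_{l=1}^i\bS^{i-l}_{s,u}\otimes\bS^l_{u,v},
\qquad
\bZ^k_{u,t}-\bZ^k_{v,t}=\sum_{l=1}^k\bZ^l_{u,v}\otimes\bZ^{k-l}_{v,t}.
\end{equation}
Hence $N_{s,t}(\bS^i_{s,\cdot})\le C\omega(s,t)^{i/p}$ and
$N_{s,t}(\bZ^k_{\cdot,t})\le C\omega(s,t)^{k/p}$ for $i,k<j$. By
\eqref{eq.young}, each integral in \eqref{eq.shift} is at most
$C\omega(s,t)^{(j-1)/p+1/q}\le C\omega(s,t)^{j/p}$. This proves the bound, using
only superadditivity of $\omega$.

Now let $(Z,H)$ and $(\tilde Z,\tilde H)$ lie in a bounded subset of
$G\Omega_p(\cE)\times C_{0,q}(\cE)$, at distance $\delta>0$. Take for
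$\omega(s,t)$ the sum of
\begin{align*}
&\|B\|_{p/j,[s,t]}^{p/j}\quad\text{over }
B=\bZ^j,\ \tilde\bZ^j,\ \delta^{-1}(\bZ^j-\tilde\bZ^j)\text{ and }1\le j\le[p],\\
&\|B\|_{q,[s,t]}^{q}\quad\text{over } B=H,\ \tilde H,\ \delta^{-1}(H-\tilde H).
\end{align*}
Then $\omega(0,1)$ is bounded. Subtract the two versions of \eqref{eq.shift} and
of \eqref{eq.chen}, changing one factor at a time. Every resulting term
contains exactly one difference, so the same induction gives
$|\bS^j_{s,t}-\tilde\bS^j_{s,t}|\le C\delta\,\omega(s,t)^{j/p}$. The map is thus
Lipschitz on bounded sets, and it extends by density.
\end{proof}

\begin{lem}\label{lem.lin}
For $K\in C_{0,p}(\cW)$ and $\Omega\in C_{0,q}(L(\cW,\cW))$, the equation
$R_t=K_t+\int_0^td\Omega_u\,R_u$ has a unique solution $R\in C_{0,p}(\cW)$. The
path $H=R-K$ depends continuously on $(K,\Omega)$ as an element of
$C_{0,q}(\cW)$, and
\[
\|H\|_{q,[s,t]}\le C\|K\|_p\|\Omega\|_{q,[s,t]},
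\]
where $C$ depends only on $\|\Omega\|_q$.
\end{lem}

\begin{proof}
Cut $[0,1]$ into at most $1+(2C_0\|\Omega\|_q)^q$ intervals $[s,t]$ on which
$C_0\|\Omega\|_{q,[s,t]}\le1/2$. On each of them the operator
$h\mapsto\int_s^\cdot d\Omega\,h$ has norm at most $1/2$ for $N_{s,t}$, by
\eqref{eq.young}. So the equation is uniquely solvable on one interval after
another, with $|R_t|\le N_{s,t}(R)\le2(|R_s|+\|K\|_p)$. It follows that
$\|R\|_p\le C\|K\|_p$, and \eqref{eq.young} gives the bound for $H$.

Put $T_\Omega h=\int_0^\cdot d\Omega\,h$. By \eqref{eq.young}, $\Omega\mapsto
T_\Omega$ is a bounded linear map into $L(C_{0,p}(\cW),C_{0,q}(\cW))$. We have
just shown that $I-T_\Omega$ is invertible on $C_{0,p}(\cW)$. Since inversion of
operators is continuous, $H=T_\Omega(I-T_\Omega)^{-1}K$ is continuous in
$(K,\Omega)$.
\end{proof}

\section{Lyons' continuity theorem and linear equations}

\subsection{The classical theorems}

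Let $M(f;k,r)$ be the supremum of the norms of the Fr\'echet derivatives of $f$
of order $0,\ldots,k$ on the ball $\{|z|\le r\}$, and let
$M(f;k)=M(f;k,\infty)$. We write $f\in C^k_{b,loc}$ if $f$ is $C^k$ and
$M(f;k,r)<\infty$ for all finite $r$, and $f\in C^k_b$ if moreover
$M(f;k)<\infty$.

\begin{thm}[Lyons]\label{thm.lyons}
Let $Z\in C_{0,q}(\cE)$, and define $Y\in C_{0,q}(\cW)$ by one of the following
Young equations, with $Y_0=0$:
\begin{enumerate}
\item[\rm(1)] $dY=f(Z)\,dZ$, where $f\in C^{[p]+1}_{b,loc}(\cE,L(\cE,\cW))$;
\item[\rm(2)] $dY=g(Y)\,dZ$, where $g\in C^{[p]+1}_b(\cW,L(\cE,\cW))$.
\end{enumerate}
In each case $Y$ exists and is unique, and $Z\mapsto(Z,Y)$ extends to a
continuous map from $G\Omega_p(\cE)$ to $G\Omega_p(\cE\oplus\cW)$. If
$Z\prec_p\omega$, then $(Z,Y)\prec_pC\omega$. The constant $C$ depends only on
$\omega(0,1)$ and on $M(f;[p]+1,1+\omega(0,1)^{1/p})$ or $M(g;[p]+1)$,
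respectively.
\end{thm}

These are the integration theorem and the universal limit theorem of
\cite{ly}. See \cite[Theorems 4.12 and 5.3]{lcl} or \cite[Sections 5.5 and
6.3]{lq}; the bounds are also recorded in \cite[Section 2]{cll}. The joint lift
is obtained by adding the equation $dZ=dZ$ to the system. On $C_{0,q}$ the
rough and the Young constructions agree, by approximation in $q'$-variation.
Part (1) is often stated with global bounds on $f$. Its proof involves only the
derivatives of $f$ along the paths and the Taylor remainders between points of
the paths, so bounds on a ball containing them suffice (cf.\ \cite{bl}).

\subsection{Linear equations}

\begin{prop}\label{prop.lin}
Let $f\in C^{[p]+1}_{b,loc}(\cE,L(\cE,\cW))$ and
$\beta\in C^2_{b,loc}(\cE,L(\cW\otimes\hV,\cW))$. For $Z\in C_{0,q}(\cE)$ and
$\Lm\in C_{0,q}(\hV)$, let $R$ solve
\[
dR=\beta(Z)\la R,d\Lm\ra+f(Z)\,dZ,\qquad R_0=0 .
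\]
Then $(Z,\Lm)\mapsto(Z,R)$ extends to a continuous map from
$G\Omega_p(\cE)\times C_{0,q}(\hV)$ to $G\Omega_p(\cE\oplus\cW)$. If
$Z\prec_p\omega$ and $\Lm\prec_q\omega$, then $(Z,R)\prec_pC\omega$. Here $C$
depends only on $\omega(0,1)$, $M(f;[p]+1,r)$ and $M(\beta;2,r)$, where
$r=1+\omega(0,1)^{1/p}$.
\end{prop}

\begin{proof}
Put $K=\int f(Z)\,dZ$, $\Omega=\int\beta(Z)\la\,\cdot\,,d\Lm\ra$ and $H=R-K$.
By Theorem \ref{thm.lyons}(1), $(Z,K)\prec_pC\omega$, and the lift of $(Z,K)$
is continuous in $\bZ$.

Since $\beta$ and $\nabla\beta$ are Lipschitz on balls, $N_{0,1}(\beta(Z))\le C$,
and the identity
\[
\beta(Z)-\beta(\tilde Z)
=\Bigl(\int_0^1\nabla\beta\bigl(\tilde Z+\theta(Z-\tilde Z)\bigr)d\theta\Bigr)(Z-\tilde Z)
\]
shows that $Z\mapsto\beta(Z)$ is continuous for $N_{0,1}$. By \eqref{eq.young},
$\Omega\prec_qC\omega$, and $\Omega\in C_{0,q}$ is continuous in
$(Z,\Lm)\in C_{0,p}\times C_{0,q}$. By Lemma \ref{lem.lin}, $H\prec_qC\omega$, and
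$H\in C_{0,q}$ is continuous in $(K,\Omega)$.

Finally, apply Lemma \ref{lem.shift} to $(Z,R)=(Z,K)+(0,H)$. All the maps just
used are defined and continuous for arbitrary $\bZ\in G\Omega_p(\cE)$, so their
composition is the required extension.
\end{proof}

\section{The Taylor-like expansion}

\subsection{Equations for the ordinary and the remainder terms}

Let $\sigma\in C_b^\infty([0,1]\times\cW,L(\cV,\cW))$ and
$b\in C_b^\infty([0,1]\times\cW,L(\hV,\cW))$. For $X\in C_{0,q}(\cV)$ and
$\Lm\in C_{0,q}(\hV)$, put $A=(X,\Lm)$. Then \eqref{eq.main} reads
\[
dY^{(\ve)}=F(\ve,Y^{(\ve)})\,dA,\qquad\text{where}\quad
F(\ve,y)(x,\hat x)=\ve\sigma(\ve,y)x+b(\ve,y)\hat x .
\]
For $u=(y^0,\ldots,y^n)\in\cW^{\oplus(n+1)}$, set
\[
\phi_n(\ve,u)=F(\ve,y^0+\ve y^1+\cdots+\ve^ny^n),\qquad
F_n(u)=\frac1{n!}\,\de_\ve^n\phi_n(0,u).
\]
By the chain rule, $\de_\ve^k\phi_n(0,u)=k!\,F_k(y^0,\ldots,y^k)$ for $k\le n$.
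For $n\ge1$, the variable $y^n$ enters $F_n$ only through the term
$\de_yF(0,y^0)y^n$. As $F(0,y)$ does not act on $x$, this means that
\begin{equation}\label{eq.affine}
F_n(u)(x,\hat x)=F_n(y^0,\ldots,y^{n-1},0)(x,\hat x)
+\de_yb(0,y^0)\la y^n,\hat x\ra .
\end{equation}

The ordinary terms are defined by comparing coefficients of $\ve^n$ in
\eqref{eq.main}:
\begin{equation}\label{eq.ord}
dY^n=F_n(Y^0,\ldots,Y^n)\,dA,\qquad Y^n_0=0 .
\end{equation}
Thus $Y^0=Y^{(0)}$. For $n\ge1$ the equation is linear in $Y^n$ by
\eqref{eq.affine}, and Lemma \ref{lem.lin} gives a unique solution, which lies
in $C_{0,q}(\cW)$. These are the terms of \cite[Section 4.1]{ina}, where
$F_n(Y^0,\ldots,Y^{n-1},0)\,dA$ is written out as $dI^n+dJ^n$.

Fix $\ve\in[0,1]$. With $Q^{n,(\ve)}$ as in \eqref{eq.Q}, define the normalized
remainders by
\[
R^0=Y^{(\ve)},\qquad
R^n=\begin{cases}\ve^{-n}Q^{n,(\ve)}&\text{if }\ve>0,\\ Y^n&\text{if }\ve=0,\end{cases}
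\qquad(n\ge1).
\]
In both cases
\begin{equation}\label{eq.rec}
R^n=Y^n+\ve R^{n+1}\qquad(n\ge0).
\end{equation}
Taylor's formula in $\ve$, at fixed $u$, gives
\begin{gather}
\phi_n(\ve,u)=\sum_{k=0}^n\ve^kF_k(y^0,\ldots,y^k)+\ve^{n+1}\rho_n(\ve,u),
\label{eq.taylor}\\
\rho_n(\ve,u)=\frac1{n!}\int_0^1(1-\theta)^n(\de_\ve^{n+1}\phi_n)(\theta\ve,u)\,d\theta .
\notag
\end{gather}
We also set
\[
\beta_0(y,y')=\int_0^1\de_yb\bigl(0,y+\theta(y'-y)\bigr)\,d\theta,\qquad
\beta_n(y,y')=\de_yb(0,y)\quad(n\ge1).
\]

\begin{lem}\label{lem.key}
For $n\ge0$ and $\ve\in[0,1]$,
\begin{equation}\label{eq.key}
dR^{n+1}=\beta_n(Y^0,Y^{(\ve)})\la R^{n+1},d\Lm\ra
+\rho_n(\ve,Y^0,\ldots,Y^{n-1},R^n)\,dA .
\end{equation}
\end{lem}

\begin{proof}
Put $U=(Y^0,\ldots,Y^{n-1},R^n)$, which is just $R^0$ if $n=0$. First let
$\ve>0$. By \eqref{eq.Q}, $F(\ve,Y^{(\ve)})=\phi_n(\ve,U)$. So \eqref{eq.ord} and
\eqref{eq.taylor} give
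\begin{align*}
\ve^{n+1}dR^{n+1}&=dY^{(\ve)}-\sum_{k=0}^n\ve^kdY^k\\
&=\ve^n\bigl[F_n(U)-F_n(Y^0,\ldots,Y^n)\bigr]dA+\ve^{n+1}\rho_n(\ve,U)\,dA .
\end{align*}
The first term on the right equals
$\ve^n\beta_n(Y^0,Y^{(\ve)})\la R^n-Y^n,d\Lm\ra$. For $n\ge1$ this is
\eqref{eq.affine}, and for $n=0$ it is the fundamental theorem of calculus for
$b(0,\cdot)$. Now use \eqref{eq.rec} and divide by $\ve^{n+1}$.

If $\ve=0$, then $\beta_n(Y^0,Y^{(0)})=\de_yb(0,Y^0)$. Also
$\rho_n(0,u)=F_{n+1}(u,0)$, because $\phi_n(\cdot,u)=\phi_{n+1}(\cdot,(u,0))$.
By \eqref{eq.affine}, equation \eqref{eq.key} is then \eqref{eq.ord} for
$Y^{n+1}$.
\end{proof}

We collect the paths into the tuples
\[
Z(0)=(X,\Lm,Y^{(\ve)},Y^0),\qquad
Z(n)=(X,\Lm,Y^{(\ve)},Y^0,\ldots,Y^{n-1},R^n)\quad(n\ge1).
\]

\begin{prop}\label{prop.bdd}
Let $n\ge0$ and $\ve\in[0,1]$. The map $(X,\Lm)\mapsto Z(n)$ extends to a
continuous map from $G\Omega_p(\cV)\times C_{0,q}(\hV)$ into the space of
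geometric rough paths. If $X\prec_p\omega$ and $\Lm\prec_q\omega$, then
$Z(n)\prec_pC\omega$. The constant $C$ depends only on $n$, $\omega(0,1)$,
$M(\sigma;m)$ and $M(b;m)$, where $m=n+[p]+1$. In particular, it does not depend
on $\ve$.
\end{prop}

\begin{proof}
For $n=0$, apply Lemma \ref{lem.shift} to $A=(X,0)+(0,\Lm)$. Then apply Theorem
\ref{thm.lyons}(2) to the equation for $(Y^{(\ve)},Y^0)$, driven by $A$. Its
coefficient $(y',y)\mapsto(F(\ve,y'),F(0,y))$ is bounded in $C_b^{[p]+1}$
uniformly in $\ve$.

Assume the assertion for $n$. The path $A$ and all the arguments of $\beta_n$
and $\rho_n$ in \eqref{eq.key} are components of $Z(n)$. Hence \eqref{eq.key} has
the form considered in Proposition \ref{prop.lin}, with $Z=Z(n)$. By the chain
rule, the derivatives of $\rho_n(\ve,\cdot)$ up to order $[p]+1$ and those of
$\beta_n$ up to order $2$ are bounded on each ball. The bounds are uniform in
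$\ve$ and involve only $n$, the radius, $M(\sigma;m+1)$ and $M(b;m+1)$. So the
assertion holds for $(Z(n),R^{n+1})$.

For $n=0$ this tuple is $Z(1)$. For $n\ge1$ we pass to $Z(n+1)$ by replacing
$R^n$ with $Y^n=R^n-\ve R^{n+1}$, which is a linear map of norm at most $2$.
\end{proof}

\subsection{Estimates for the ordinary and the remainder terms}

The estimates hold with multiples of the explicit control
\[
\omega_{X,\Lm}(s,t)=\|\Lm\|_{q,[s,t]}^q
+(1+\xi(X))^{-p}\sum_{j=1}^{[p]}\|\bX^j\|_{p/j,[s,t]}^{p/j}.
\]
Note that $\omega_{X,\Lm}(0,1)\le1+\|\Lm\|_q^q$ for every $X$. In both theorems
below, $1\le j\le[p]$ and $0\le s\le t\le1$. The paths $Z_1,\ldots,Z_j$ are any
components of the tuple in question, repetitions being allowed, and $\nu$ is
the sum of their weights. We use the convention $0^0=1$.

\begin{thm}\label{thm.ord}
Let $n\ge0$. The map
\[
(X,\Lm)\mapsto(X,\Lm,Y^0,\ldots,Y^n)
\]
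extends to a continuous map from $G\Omega_p(\cV)\times C_{0,q}(\hV)$ to
$G\Omega_p(\cV\oplus\hV\oplus\cW^{\oplus(n+1)})$. Give $X$ the weight $1$, $\Lm$
the weight $0$, and $Y^k$ the weight $k$. For every $r>0$ there is
$C=C(r,n,\sigma,b)$ such that, for all $X\in C_{0,q}(\cV)$ and all $\Lm$ with
$\|\Lm\|_q\le r$,
\begin{equation}\label{eq.est}
\bigl|\cI^j[Z_1,\ldots,Z_j]_{s,t}\bigr|
\le(1+\xi(X))^{\nu}\,\bigl(C\omega_{X,\Lm}(s,t)\bigr)^{j/p}.
\end{equation}
\end{thm}

\begin{thm}\label{thm.rem}
Let $n\ge1$ and $\ve\in[0,1]$. The map
\[
(X,\Lm)\mapsto
\bigl(\ve X,\Lm,Y^{(\ve)},Y^0,\ve Y^1,\ldots,\ve^{n-1}Y^{n-1},Q^{n,(\ve)}\bigr)
\]
extends to a continuous map from $G\Omega_p(\cV)\times C_{0,q}(\hV)$ to
$G\Omega_p(\cV\oplus\hV\oplus\cW^{\oplus(n+2)})$. Give $\ve X$ the weight $1$,
$\Lm$ and $Y^{(\ve)}$ the weight $0$, $\ve^kY^k$ the weight $k$, and $Q^{n,(\ve)}$
the weight $n$. For every $r>0$ there is $C=C(r,n,\sigma,b)$, independent of
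$\ve$, such that, for all $X\in C_{0,q}(\cV)$ with $\xi(\ve X)\le r$ and all $\Lm$
with $\|\Lm\|_q\le r$,
\[
\bigl|\cI^j[Z_1,\ldots,Z_j]_{s,t}\bigr|
\le(\ve+\xi(\ve X))^{\nu}\,\bigl(C\omega_{X,\Lm}(s,t)\bigr)^{j/p}.
\]
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm.ord} and \ref{thm.rem}]
Let $n\ge1$. Give the components $X,\Lm,Y^{(\ve)},Y^k,R^n$ of $Z(n)$ the weights
$1,0,0,k,n$. We claim that \eqref{eq.est} holds for the components of $Z(n)$
whenever $\xi(\ve X)\le r$ and $\|\Lm\|_q\le r$, with $C$ independent of $\ve$.

Put $\lambda=\min\{1+\xi(X),1/\ve\}\ge1$, where $1/0=\infty$. Consider the
problem with the data $\Lm$ and
\[
\bar\ve=\lambda\ve\in[0,1],\quad \bar X=X/\lambda,\quad
\bar\sigma(\eta,y)=\sigma(\eta/\lambda,y),\quad
\bar b(\eta,y)=b(\eta/\lambda,y),
\]
and mark all its objects with a bar. We have
$\bar F(\eta,y)(x/\lambda,\hat x)=F(\eta/\lambda,y)(x,\hat x)$, so
$\bar Y^{(\bar\ve)}=Y^{(\ve)}$. For $u=(y^i)_{i\le k}$ and
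$\bar u=(\lambda^{-i}y^i)_{i\le k}$, the same identity gives
\[
\bar\phi_k(\eta,\bar u)(x/\lambda,\hat x)=\phi_k(\eta/\lambda,u)(x,\hat x).
\]
Differentiating $k$ times at $\eta=0$, we obtain
$\bar F_k(\bar u)(x/\lambda,\hat x)=\lambda^{-k}F_k(u)(x,\hat x)$. By uniqueness
in \eqref{eq.ord}, $\bar Y^k=\lambda^{-k}Y^k$ for all $k$, and hence
$\bar R^n=\lambda^{-n}R^n$. Thus a component of $Z(n)$ of weight $k$ is
$\lambda^k$ times the corresponding component of $\bar Z(n)$.

The barred data are bounded in terms of $r$, $\sigma$ and $b$. Indeed,
$M(\bar\sigma;m)\le M(\sigma;m)$ and $M(\bar b;m)\le M(b;m)$ because
$\lambda\ge1$. Moreover,
\[
\frac{1+\xi(X)}{\lambda}=\max\{1,\ \ve+\xi(\ve X)\}\le1+r .
\]
So $\bar X\prec_p\omega$ and $\Lm\prec_q\omega$ for
$\omega=(1+r)^p\omega_{X,\Lm}$, and $\omega(0,1)\le(1+r)^p(1+r^q)$. Proposition
\ref{prop.bdd} yields $\bar Z(n)\prec_pC\omega_{X,\Lm}$. Projecting the $j$th
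level onto the chosen components, we find
\[
\bigl|\cI^j[Z_1,\ldots,Z_j]_{s,t}\bigr|
=\lambda^\nu\bigl|\cI^j[\bar Z_1,\ldots,\bar Z_j]_{s,t}\bigr|
\le\lambda^\nu\bigl(C\omega_{X,\Lm}(s,t)\bigr)^{j/p}.
\]
Since $\lambda\le1+\xi(X)$, the claim follows.

For Theorem \ref{thm.ord}, take $\ve=0$. Then $R^n=Y^n$, and the condition
$\xi(\ve X)\le r$ holds for every $X$. The case $n=0$ is contained in the case
$n=1$. For Theorem \ref{thm.rem}, multiply each component of $Z(n)$ of weight $k$
by $\ve^k$, and note that $\ve(1+\xi(X))=\ve+\xi(\ve X)$. In both theorems the
tuple is a fixed linear image of some $Z(n)$, so the continuity follows from
Proposition \ref{prop.bdd}.
\end{proof}

\begin{remark}
In \cite{ina} the theorems assert the existence of a control $\omega$ for which
the estimates hold and $\omega(0,1)$ is bounded in terms of $\|\Lm\|_q$, or of
$\|\Lm\|_q$ and $\xi(\ve X)$, respectively. To obtain that formulation, choose
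the constant $C=C(r)$ nondecreasing in $r$ and take
$\omega=C(r)\,\omega_{X,\Lm}$, with $r=1+\|\Lm\|_q$ in Theorem \ref{thm.ord} and
$r=1+\|\Lm\|_q+\xi(\ve X)$ in Theorem \ref{thm.rem}. Then
$\omega(0,1)\le C(r)(1+r^q)$.

Since $\xi(X)$ and $\omega_{X,\Lm}(s,t)$ are continuous in $\bX$, the estimates
extend to all $\bX\in G\Omega_p(\cV)$. This is the form in which they are used
for the Laplace asymptotics of \cite[Section 5]{ina}.
\end{remark}

\end{document}
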